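# Sharp Lifshitz tails and Anderson localization for random Aharonov–Bohm fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mine and Nomura determined the Lifshitz exponent of the planar Schrödinger operator with random δ magnetic fields. Under weaker hypotheses, we prove two-sided bounds on the integrated density of states with the sharp constant. For Poisson solenoids of intensity $\rho$ and arbitrary non-integer fluxes, they give $\log N(E)\sim-\pi j^2\rho/E$, where $j$ is the first positive zero of the Bessel function $J_0$. We also prove exponential and dynamical localization at low energy for the Poisson model and for randomly displaced lattices. The Wegner estimate comes from scale covariance and needs no randomness in the fluxes.

## 1. Setting and results

### The model

A configuration $\omega$ is a locally finite set $\Gamma\subset\mathbb R^2$ of solenoids with fluxes $\alpha_\gamma$. Let $a$ be a real vector potential, smooth off $\Gamma$, with $\operatorname{curl}a=2\pi\sum_\gamma\alpha_\gamma\delta_\gamma$. Put $D=-i\nabla-a$.

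We write $\|\cdot\|_U$ for the $L^2(U)$ norm. For open $U$, let $\mathcal Q(U)$ be the closure of $C_0^\infty(U\setminus\Gamma)$ in the norm $\|u\|+\|Du\|$. Let $H_U$ be the operator of the form $\|Du\|^2$ on $\mathcal Q(U)$. Then $H=H_{\mathbb R^2}$ is the operator studied in [MN].

If $U$ is simply connected, then up to gauge $H_U$ depends only on $\omega|_U$, and only on the fluxes modulo 1 [MN, Lemma 2.1]. Points have zero capacity, so solenoids with integer flux can be deleted. We therefore normalize $\alpha_\gamma\in(-\frac12,\frac12]\setminus\{0\}$.

Let $Q=(-\frac12,\frac12)^2$. The squares $Q_n=n+Q$, $n\in\mathbb Z^2$, are called cells. We always assume:

**(A)** Almost surely no solenoid lies on a cell boundary. The configurations in the cells are i.i.d. up to translation, and $p_0:=\mathbf P(\Gamma\cap Q=\emptyset)<1$.

This is the i.i.d. setting of [MN], without their moment conditions and without their condition (vi). The main examples are:

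* **Poisson model.** $\Gamma$ is a Poisson process of intensity $\rho>0$. The fluxes are i.i.d., nonzero and independent of $\Gamma$. They may be constant.
* **Lattice model.** There is a flux $\alpha_n\in(-\frac12,\frac12]$ at $n+\xi_n$. The pairs $(\xi_n,\alpha_n)$ are independent copies of $(\xi,\alpha)$, with $\xi\in Q$ and $\mathbf P(\alpha\neq0)>0$.

Let $\mathcal N(U,E)$ be the number of eigenvalues of $H_U$ not exceeding $E$. By superadditivity, the integrated density of states is

$$N(E)=\lim_{|\Lambda|\to\infty}\frac{\mathbf E\,\mathcal N(\Lambda,E)}{|\Lambda|}=\sup_\Lambda\frac{\mathbf E\,\mathcal N(\Lambda,E)}{|\Lambda|},\tag{1}$$

where $\Lambda$ runs over squares made of cells. Neumann conditions, used in [MN], give the same function at its continuity points [HS]. Our results are insensitive to the values at jumps.

### Previous results

Mine and Nomura [MN, Theorems 1.3 and 1.4] take fluxes in $[0,1)$ and assume that the total flux in $Q$ has finite variance. They also require one of the following events to have positive probability for every $\varepsilon>0$:

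* $\sum_{\gamma\in Q}\sqrt{\alpha_\gamma}<\varepsilon$;
* $\sum_{\gamma\in Q}\alpha_\gamma<\varepsilon$, together with a separation condition on the solenoids.

They prove that $\operatorname{spec}H=[0,\infty)$ and that $N(E)\le e^{-C/E}$ for small $E$, with an unspecified $C>0$. If the probability above is at least a power of $\varepsilon$, they prove

$$\lim_{E\downarrow0}\frac{\log|\log N(E)|}{\log E}=-1.\tag{2}$$

To my knowledge, these are the best previous Lifshitz bounds for this operator, and localization has not been proved for it.

Desbois, Furtlehner and Ouvry [DFO] studied the Poisson model in the physics literature. They predicted a Lifshitz tail and raised the question of localization. For *scalar* Poisson potentials, the sharp constant goes back to Donsker and Varadhan [DV], and localization is due to Germinet, Hislop and Klein [GHK]. Erdős and Hasler [EH] proved localization for a class of bounded random magnetic fields. These theorems do not cover δ fields.

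### New results

Define two single-cell random variables:

$$S_n=\sum_{\gamma\in\Gamma\cap Q_n}|\alpha_\gamma|,\qquad \lambda_n=\inf_{u\in C_0^\infty(\mathbb R^2\setminus\Gamma)}\frac{\|Du\|_{Q_n}^2}{\|u\|_{Q_n}^2}.$$

Write $S=S_0$ and $\lambda=\lambda_0$. We say that the model *has a collar* if the solenoids stay a deterministic positive distance from the cell boundaries. We use the convention $\log0=-\infty$.

**Theorem 1.** Assume (A). For each $\eta\in(0,1)$ there are $c,C>0$ such that, for all small $E>0$,

$$(1+\eta)\frac{\pi j^2}{E}\log\mathbf P(S\le cE)\ \le\ \log N(E)\ \le\ (1-\eta)\frac{\pi j^2}{E}\log\mathbf P(\lambda\le CE).\tag{3}$$

If $\mathbf P(S\le\varepsilon)>0$ for every $\varepsilon>0$, then $\operatorname{spec}H=[0,\infty)$ almost surely. If the model has a collar, both assertions also hold with $\lambda$ in place of $S$.

**Corollary 2.** Assume (A).

(a) With no further hypothesis,
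$$\lim_{E\downarrow0}E\log N(E)=\pi j^2\log p_0\in[-\infty,0).$$
In particular, $\log N(E)\sim-\pi j^2\rho/E$ in the Poisson model.

(b) In the lattice model, suppose $\mathbf E\operatorname{dist}(\xi,\partial Q)^{-s}<\infty$ for some $s>0$, and $\mathbf P(|\alpha|\le\varepsilon)=\varepsilon^{\tau+o(1)}$ with $\tau>0$. Then
$$\log N(E)\sim-\pi j^2\tau\,|\log E|/E.$$
The same formula holds with $\tau=1$ for the "accumulating lattice" of [MN].

(c) In a lattice model with a collar, suppose $|\log\mathbf P(|\alpha|\le\varepsilon)|\asymp\varepsilon^{-\kappa}$ with $\kappa>0$. Then $|\log N(E)|\asymp E^{-1-\kappa}$.

(d) Formula (2) holds whenever $|\log\mathbf P(S\le\varepsilon)|\le\varepsilon^{-o(1)}$. If the model has a collar, (2) holds if and only if $|\log\mathbf P(\lambda\le\varepsilon)|\le\varepsilon^{-o(1)}$.

For localization we need regularity of the positions. Put $\Lambda_r(x)=x+(-r,r)^2$ and $\Lambda_r=\Lambda_r(0)$. Let $e^t\omega$ be the configuration with positions multiplied by $e^t$ and fluxes unchanged.

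**(B)** There are $C,b\ge0$ and $\beta\in(0,1]$ such that, for $r\ge1$ and $0\le t\le1$, the laws of $\omega|_{\Lambda_r}$ and $(e^t\omega)|_{\Lambda_r}$ differ by at most $Cr^bt^\beta$ in total variation.

**Theorem 3.** Assume (A) and (B). There are $E_0,m>0$ with the following properties.

(i) Almost surely the spectrum of $H$ in $[0,E_0]$ is pure point, and each corresponding eigenfunction satisfies $\|u\|_{Q_y}\le C_ue^{-m|y|}$.

(ii) For every $p>0$ and all $x,y\in\mathbb Z^2$,
$$\mathbf E\sup_{t\in\mathbb R}\big\|1_{Q_x}e^{-itH}1_{[0,E_0]}(H)1_{Q_y}\big\|\le C_p(1+|x-y|)^{-p}.$$

Condition (B) holds for every Poisson model. It holds for the lattice model if $\xi$ is independent of $\alpha$ and has a density in $BV(\mathbb R^2)$, for example the uniform density on $Q$.

By Theorem 1, the interval $[0,E_0]$ lies in the spectrum for the Poisson model. The same is true for the lattice model if $0$ is in the support of $\alpha$.

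We do not determine the leading constant in Corollary 2(c). Theorem 3 does not cover solenoids at deterministic positions.

## 2. Preliminaries

Constants $c,C$ may change from line to line.

We use the pointwise diamagnetic inequality $|\nabla|u||\le|Du|$ and its semigroup form $|e^{-tH_U}f|\le e^{t\Delta}|f|$. The latter holds for the Dirichlet magnetic Laplacian on any open set $V$ with $a\in L^2_{\rm loc}(V)$; see [HS], and [MOR] for Aharonov–Bohm fields. We apply it with $V=U\setminus\Gamma$. Comparing Hilbert–Schmidt norms gives $\operatorname{tr}e^{-tH_U}\le|U|/(4\pi t)$, and likewise for $1_{Q_y}e^{-tH}1_{Q_y}$. Hence, for **every** configuration and $E\ge0$,

$$\mathcal N(U,E)\le|U|E,\qquad \operatorname{tr}\big(1_{Q_y}1_{[0,1]}(H)1_{Q_y}\big)\le1.\tag{4}$$

For a fixed number of solenoids, the min–max values are upper semicontinuous in the positions, the fluxes and the size of the square. They are therefore jointly measurable.

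For the events in Sections 5–7 that quantify over energies or solutions, $\mathbf P$ may be read as outer probability on the product space of the cells. Beyond bounds by measurable events, we use only subadditivity and the product upper bound for events that depend on disjoint sets of cells.

The next lemma starts from the angular estimate of Laptev and Weidl [LW]. Keeping the radial derivative makes the bound linear in the flux, as in the anyon estimates of Larson and Lundholm [LL].

**Lemma 4.** Let $\gamma\in\Gamma$, and suppose the disc $B(\gamma,r)\subset Q$ contains no other solenoid. Then
$$\lambda^{-1}\le C\big(|\alpha_\gamma|^{-1}+\log(2/r)\big)$$
with an absolute constant $C$. In particular, $\lambda=0$ if and only if $Q$ contains no solenoid.

*Proof.* Use polar coordinates $(s,\vartheta)$ about $\gamma$, and the gauge $a=\alpha_\gamma\nabla\vartheta$ in the disc. Let $u\in C_0^\infty(\mathbb R^2\setminus\Gamma)$. Since $|k-\alpha_\gamma|\ge|\alpha_\gamma|$ for $k\in\mathbb Z$, Fourier expansion gives

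$$\|Du\|_Q^2\ge\int_0^{2\pi}\!\!\int_0^r\Big(|\partial_su|^2+\frac{\alpha_\gamma^2}{s^2}|u|^2\Big)s\,ds\,d\vartheta\ge|\alpha_\gamma|\int_0^{2\pi}\!\!\int_0^r\partial_s|u|^2\,ds\,d\vartheta\ge2\pi|\alpha_\gamma|f_r^2.$$

Here $f_r$ is the mean of $f=|u|$ on the circle of radius $r$.

Let $f_Q$ be the mean of $f$ on $Q$. By the Poincaré inequality and a fixed extension operator, $f-f_Q$ extends from $Q$ to some $g\in H_0^1(B(\gamma,2))$ with $\|\nabla g\|\le C\|\nabla f\|_Q$. Integrate $\partial_sg$ from $r$ to $2$, average over $\vartheta$, and apply Cauchy–Schwarz. This gives
$$|f_r-f_Q|^2\le C\log(2/r)\|\nabla f\|_Q^2.$$
The bound follows from $\|f\|_Q\le f_Q+C\|\nabla f\|_Q$ and $|\nabla f|\le|Du|$.

If $Q$ contains no solenoid, then $a$ can be gauged away near $\overline Q$, so $\lambda=0$. ∎

Consequently,

$$\lim_{\varepsilon\downarrow0}\mathbf P(S\le\varepsilon)=\lim_{\varepsilon\downarrow0}\mathbf P(\lambda\le\varepsilon)=p_0<1.\tag{5}$$

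## 3. The lower bound and the spectrum

Write $B_R=B(0,R)$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

**Lemma 5.** Let $R\ge1$, let $\sigma>0$ be sufficiently small, and put $\varepsilon=\sigma/R^2$. Suppose that one of the following holds:

1. $S_n\le\varepsilon$ for all cells meeting $B_R$;
2. the model has a collar and $\lambda_n\le\varepsilon$ for all these cells.

Then there is $\Psi\in C^\infty(B_R\setminus\Gamma)$ such that $f\Psi\in\mathcal Q(B_R)$ for all $f\in C_0^\infty(B_R)$, and

$$R^{-2}\big\||\Psi|-1\big\|_{B_R}^2+\|D\Psi\|_{B_R}^2\le C\sigma.\tag{6}$$

The constant $C$ and the threshold for $\sigma$ depend at most on the width of the collar.

*Proof in case 1.* We use the product trial function of [DFO, MN]. An integration by parts removes the need for any separation condition.

The left side of (6) is scale invariant, so we rescale to $R=1$. The solenoids in $B_1$ satisfy $\sum|\alpha_\gamma|\le C\sigma$. Set

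$$h_\pm(x)=\sum_{\gamma\in B_1,\ \pm\alpha_\gamma>0}|\alpha_\gamma|\log\frac{|x-\gamma|}{3},\qquad\Psi=e^{h_++h_-}.$$

On $B_2$ we have $h_\pm\le0$ and $\int_{B_2}|h_\pm|\le C\sigma$. Since $(1-\Psi)^2\le|h_+|+|h_-|$, the first term of (6) is at most $C\sigma$.

Use the gauge $a=\nabla^\perp(h_+-h_-)$ in $B_1$. Then

$$|D\Psi|^2=2\big(|\nabla h_+|^2+|\nabla h_-|^2\big)\Psi^2\le2\sum_\pm|\nabla h_\pm|^2e^{2h_\pm}=\tfrac12\sum_\pm\Delta e^{2h_\pm}.$$

The last identity holds in distributions on all of $B_2$, because the boundary terms on a circle of radius $r$ about $\gamma$ are $O(r^{2|\alpha_\gamma|})$. Fix $0\le\chi\in C_0^\infty(B_2)$ equal to 1 on $B_1$. Then

$$\|D\Psi\|_{B_1}^2\le\tfrac12\sum_\pm\int(\Delta\chi)(e^{2h_\pm}-1)\le C\sigma.$$

Finally, $\Psi=O(|x-\gamma|^{|\alpha_\gamma|})$ near $\gamma$. Cutting off in shrinking discs about the solenoids therefore shows that $f\Psi\in\mathcal Q(B_1)$.

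*Proof in case 2.* Consider first one cell, say $Q$. Fix a closed concentric square $K\subset Q$ whose interior contains all its solenoids, and put $A=Q\setminus K$. Fix $\chi\in C_0^\infty(Q)$ with $0\le\chi\le1$ and $\chi=1$ near $K$.

Let $\Phi\in(-\frac12,\frac12]$ be the total flux in $Q$ modulo 1. After an integer shift of one flux and a gauge change, the solenoids of $Q$ have a vector potential $a_0$ on $\mathbb R^2$ that equals $\Phi\nabla\vartheta$ outside $K$. Here $\vartheta$ is the polar angle about $0$.

In this gauge choose a smooth $\psi$, vanishing near the solenoids, with $\|\psi\|_Q=1$ and $\|D\psi\|_Q^2\le2\varepsilon$. The diamagnetic and Poincaré inequalities give $\||\psi|-1\|_Q\le C\sqrt\varepsilon$.

On $A$, use the bi-Lipschitz coordinates $(|x|_\infty,\vartheta)$. Fourier expansion in $\vartheta$ and the inequality $|k-\Phi|\ge|k|/2$ give $\|\nabla\psi\|_A\le C\|D\psi\|_A$. By the Poincaré inequality on $A$, after multiplying $\psi$ by a constant phase,

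$$\|\psi-1\|_{H^1(A)}\le C\sqrt\varepsilon.\tag{7}$$

We next show that $|\Phi|\le C\varepsilon$. Since $[D_1,D_2]=0$ off $\Gamma$, the smooth current $J=\operatorname{Re}(\bar\psi D\psi)$ satisfies
$$|\operatorname{curl}J|=2\big|\operatorname{Im}(\overline{D_1\psi}\,D_2\psi)\big|\le|D\psi|^2.$$
Hence $|\int\nabla^\perp\chi\cdot J|\le2\varepsilon$. On $A$,
$$J=\operatorname{Im}\nabla\psi+\operatorname{Im}\big((\bar\psi-1)\nabla\psi\big)-\Phi|\psi|^2\nabla\vartheta.$$
Integrate against $\nabla^\perp\chi$. The first term gives zero. By (7), the second gives $O(\varepsilon)$, and the third has absolute value $|\Phi|(2\pi+O(\sqrt\varepsilon))$. Thus $|\Phi|\le C\varepsilon$.

The function $\tilde\psi=1+\chi(\psi-1)$ equals 1 near $\partial Q$. By the estimates above,
$$\|D\tilde\psi\|_Q^2+\big\||\tilde\psi|-1\big\|_Q^2\le C\varepsilon.$$

Carry out this construction in each cell meeting $B_R$, obtaining $a_n$ and $\tilde\psi_n$. Use the gauge $a=\sum_na_n$ in $B_R$, and let $\Psi=\tilde\psi_n$ on $Q_n$. On $Q_n$ the other cells contribute
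$$\Big|\sum_{n'\ne n}a_{n'}\Big|\le C\varepsilon\sum_{n'\neq n}|n'-n|^{-1}\le C\varepsilon R.$$
The left side of (6) is therefore at most $CR^2(\varepsilon+\varepsilon^2R^2)\le C\sigma$. ∎

**Proof of the lower bound in (3).** The lowest Dirichlet eigenvalue of the unit disc is $j^2$. Choose $f\in C_0^\infty(B_1)$ with $\|f\|=1$ and $\|\nabla f\|^2\le(1+\eta/4)j^2$. Put $f_R=R^{-1}f(\cdot/R)$. In the situation of Lemma 5,

$$\|f_R\Psi\|\ge1-C_f\sqrt\sigma,\qquad R\|D(f_R\Psi)\|\le\|\nabla f\|+C_f\sqrt\sigma.$$

Fix $\sigma$ so small that these bounds imply $\inf\operatorname{spec}H_{B_R}\le(1+\eta/2)j^2R^{-2}$. Choose $R$ to make the right side equal to $E$. Then $\varepsilon=cE$ with $c$ independent of $E$.

At most $\pi(R+2)^2$ cells meet $B_R$. By (1), domain monotonicity and independence,

$$N(E)\ge(2R+3)^{-2}\,\mathbf P(S\le cE)^{\pi(R+2)^2}.$$

By (5), the logarithm of this probability stays bounded away from zero, so the prefactor can be absorbed. This proves the lower bound. If the model has a collar, case 2 of Lemma 5 gives the same bound with $\lambda$. ∎

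**Proof of the assertion about the spectrum.** By independence, almost surely the hypothesis of Lemma 5 holds on some lattice translate of $B_R$, for every integer $R$ and every small rational $\sigma>0$.

Given $E\ge0$ and $\delta>0$, choose $R$ and $f\in C_0^\infty(B_R)$ with $\|f\|=1$ and $\|(\Delta+E)f\|\le\delta$. Translate $f$ to such a disc. For $w\in C_0^\infty(\mathbb R^2\setminus\Gamma)$, integration by parts gives

$$\langle Dw,D(f\Psi)\rangle-E\langle w,f\Psi\rangle=\langle Dw,fD\Psi\rangle-\big\langle w,\ i\nabla f\cdot D\Psi+\Psi(\Delta+E)f\big\rangle.$$

As $\sigma\to0$, (6) yields $\|f\Psi\|\to1$ and
$$\|(H-E)(H+1)^{-1/2}f\Psi\|\le\delta+o(1).$$
Since $\delta$ is arbitrary, $E\in\operatorname{spec}H$. The reverse inclusion follows from $H\ge0$. ∎

## 4. The upper bound

We show that a low eigenvalue forces an almost obstacle-free region of area nearly $\pi j^2/E$. This is the clearing picture of [DV] and Sznitman [Sz]. We give a direct argument, which allows the obstacles to become weaker as $E\to0$.

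We first fix $M\ge5$ large, then $\delta\in(0,\frac12)$ small, and finally take $E$ small. Put

$$\ell=\lfloor\delta E^{-1/2}\rfloor,\qquad L=\lceil M/\delta\rceil\ell,\qquad E'=E+5L^{-2}.$$

For small $E$ we have $M/2\le L\sqrt E\le2M$ and $E'\le(1+20M^{-2})E\le2E$.

**Step 1: reduction to one square.** Cover the plane by the squares of side $2L$ centered at the points of $(\frac12,\frac12)+L\mathbb Z^2$. Each is made of cells. On the $k$-th square put
$$\chi_k=\cos\frac{\pi x_1}{2L}\cos\frac{\pi x_2}{2L}$$
in centered coordinates, and extend by zero. Then $\sum\chi_k^2=1$ and $\sum|\nabla\chi_k|^2=\pi^2/(2L^2)$ almost everywhere.

Thus $u\mapsto(\chi_ku)_k$ is an isometry, and
$$\sum_k\|D(\chi_ku)\|^2\le\|Du\|^2+5L^{-2}\|u\|^2.$$
Let $\Lambda$ be one of these squares. The min–max principle, (1) and (4) give

$$N(E)\le L^{-2}\,\mathbf E\,\mathcal N(\Lambda,E')\le8E\,\mathbf P(\inf\operatorname{spec}H_\Lambda\le E').\tag{8}$$

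**Step 2: a low eigenvalue forces a clearing.** Call $Q_n$ an *obstacle* if $\lambda_n>\delta^{-2}E$, and let $O$ be the union of the obstacles. Divide $\Lambda$ into $4\lceil M/\delta\rceil^2$ blocks of side $\ell$. Call a block *clear* if it contains fewer than $\delta\ell^2$ obstacles. Let $W$ be the union of the clear blocks.

Suppose $u\in\mathcal Q(\Lambda)$ has $\|u\|=1$ and $\|Du\|^2\le E'$. Put $f=|u|\in H_0^1(\Lambda)$. The diamagnetic inequality and the definition of $\lambda_n$ give
$$\|\nabla f\|^2\le E',\qquad\|f\|_O^2\le2\delta^2.$$

If a block $B$ is not clear, then $|B\cap O|\ge\delta|B|$. Compare $f$ with its mean on $B$, using the Poincaré inequality with constant $\ell/\pi$. This gives
$$\|f\|_B\le\delta^{-1/2}\big(\|f\|_{B\cap O}+\ell\|\nabla f\|_B\big).$$
Squaring and summing, we obtain $\|f\|_{\Lambda\setminus W}^2\le8\delta$.

Put $t=\delta^{1/4}\sqrt E$ and $g=(f-t)_+$. Then

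$$\|g\|\ge1-2Lt\ge1-4M\delta^{1/4},\qquad|\{g>0\}|\le|W|+8\sqrt\delta/E.$$

The Faber–Krahn inequality states that $\pi j^2\|g\|^2\le|\{g>0\}|\,\|\nabla g\|^2$. For $M$ large and then $\delta$ small, it follows that

$$E|W|\ge\pi j^2\frac{(1-4M\delta^{1/4})^2}{1+20M^{-2}}-8\sqrt\delta\ge(1-\eta/3)\pi j^2.\tag{9}$$

**Step 3: the probability of a clearing.** Let $p=\mathbf P(\lambda\le\delta^{-2}E)$. By (5), $p\le p_1:=(1+p_0)/2<1$ for small $E$.

Let $h(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$. We may require of $\delta$ that $\delta+h(\delta)/|\log p_1|\le\eta/3$. A given block is then clear with probability at most

$$\sum_{k\le\delta\ell^2}\binom{\ell^2}{k}p^{(1-\delta)\ell^2}\le e^{h(\delta)\ell^2}p^{(1-\delta)\ell^2}\le p^{(1-\eta/3)\ell^2}.$$

The blocks are independent, and the number of possible sets $W$ does not depend on $E$. By (8) and (9),

$$N(E)\le C_{M,\delta}\,E\,p^{(1-\eta/3)^2\pi j^2/E}\le p^{(1-\eta)\pi j^2/E}$$

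for small $E$. This completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** Parts (a) and (d) follow directly from (3) and (5).

In the lattice model, $S=|\alpha|$. Lemma 4 gives, for small $\varepsilon$,

$$\mathbf P(\lambda\le\varepsilon)\le\mathbf P(|\alpha|\le C\varepsilon)+\mathbf P\big(\operatorname{dist}(\xi,\partial Q)\le e^{-c/\varepsilon}\big).$$

In (b) the last term is $O(e^{-cs/\varepsilon})$, and in (c) it vanishes for small $\varepsilon$. Both conclusions now follow from (3).

In the accumulating lattice, with probability $6/(\pi n)^2$ a cell is divided into $k^2$ equal squares, where $k=2n+1$ and $n\ge1$. Each small square has flux $k^{-3}$ at its center. Thus $S=1/k$ and $\mathbf P(S\le\varepsilon)\asymp\varepsilon$. Lemma 4, rescaled to each small square, gives $\lambda\ge ck^2k^{-3}=cS$. Now apply (3). ∎

## 5. A Wegner estimate from scaling

We first verify (B) in the two examples.

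In the Poisson model, $e^t\omega$ has the law of an independent thinning of $\omega$ with retention probability $e^{-2t}$. The distance in (B) is therefore at most $4r^2\rho(1-e^{-2t})\le8\rho r^2t$.

In the lattice model, let $g$ be the density of $\xi$. The $n$-th dilated position has density $g_{n,t}(x)=e^{-2t}g(e^{-t}x-n)$. For smooth $g$,
$$\|\partial_tg_{n,t}\|_{L^1}\le2+\int|x|\,|\nabla g(x-n)|\,dx.$$
By mollification, $\|g_{n,t}-g_{n,0}\|_{L^1}\le C(1+|n|)t$ for $g\in BV$. Only the $O(r^2)$ sites with $|n|_\infty\le r+1$ can contribute to $\Lambda_r$. Summing over them proves (B) with $b=3$ and $\beta=1$.

From now on we assume (A) and (B). Scale covariance was used in [DFO] to observe that the Poisson density of states is a function of $E/\rho$. In finite volume a dilation also moves the boundary, so we average over the size of the box.

**Proposition 6.** For $x\in\mathbb Z^2$, $r\ge1$, $0\le E\le2$ and $0<\varepsilon\le1$,

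$$\int_r^{r+1}\mathbf E\operatorname{tr}1_{(E-\varepsilon,E+\varepsilon]}(H_{\Lambda_s(x)})\,ds\le Cr^{b+3}\varepsilon^\beta.$$

*Proof.* We may take $x=0$. If $E\le2\varepsilon$, the claim follows from (4). Otherwise put $E_\pm=E\pm\varepsilon$, and define $t$ by $e^{2t}=E_+/E_-$. Then $0<t\le\varepsilon/E_-\le1$.

Dilation makes $H_{\Lambda_s}(\omega)$ unitarily equivalent to $e^{2t}H_{\Lambda_{e^ts}}(e^t\omega)$. Hence
$$\mathcal N_\omega(\Lambda_s,E_+)=\mathcal N_{e^t\omega}(\Lambda_{e^ts},E_-).$$
The right side depends only on the configuration in $\Lambda_{e^ts}$. By (4), it is at most $Cr^2E_-$ for every configuration. Writing $n(s,E)=\mathbf E\,\mathcal N(\Lambda_s,E)$, we obtain from (B)

$$n(s,E_+)\le n(e^ts,E_-)+Cr^{b+2}E_-t^\beta\qquad(r\le s\le r+1).$$

The function $n(\cdot,E_-)$ is nondecreasing, and $e^ts\le s+h$ with $h=4rt$. Therefore

$$\int_r^{r+1}\big[n(e^ts,E_-)-n(s,E_-)\big]ds\le\int_{r+1}^{r+1+h}n(s,E_-)\,ds\le Cr^3E_-t.$$

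Add the two estimates and use $E_-t\le E_-t^\beta\le2\varepsilon^\beta$. ∎

In the rest of the paper, $|\cdot|$ on $\mathbb Z^2$ is the maximum norm.

For $y\in\mathbb Z^2$ and an integer $r\geq1$, call $(y,r)$ **$(E,\varepsilon)$-resonant** if
$$\operatorname{dist}(E,\operatorname{spec}H_{\Lambda_s(y)})<\varepsilon\quad\text{for every }s\in[r,r+1].$$

**Lemma 7.** Let $r,r'\le R$, $|y-y'|>2R+2$ and $\varepsilon\le\frac12$. The probability that $(y,r)$ and $(y',r')$ are both $(E,\varepsilon)$-resonant for some common $E\in[0,1]$ is at most $CR^{b+5}\varepsilon^\beta$.

*Proof.* On this event, $H_{\Lambda_{r'}(y')}$ has an eigenvalue $E'\le2$ for which $(y,r)$ is $(E',2\varepsilon)$-resonant. By (4) there are at most $8R^2$ candidates for $E'$. They are independent of the configuration in $\Lambda_{r+1}(y)$.

Condition on these eigenvalues. For each candidate, resonance forces
$$\int_r^{r+1}\operatorname{tr}1_{(E'-2\varepsilon,E'+2\varepsilon]}(H_{\Lambda_s(y)})\,ds\ge1.$$
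Markov's inequality and Proposition 6 finish the proof. ∎

## 6. Multiscale analysis

We follow the two-box scheme of von Dreifus and Klein [DK], with a radial descent argument in the style of Chulaevsky. We give a full proof because our Wegner estimate is averaged over box sizes and the vector potential is singular.

For a square $U$, call $u\in L^2(U)$ an **$E$-solution in $U$** if $\langle u,(H-E)\varphi\rangle=0$ for every $\varphi\in\operatorname{dom}H$ with compact support in $U$.

These test functions are exactly the compactly supported $\varphi\in\mathcal Q(U)$ for which $D^2\varphi\in L^2$ in distributions on $U\setminus\Gamma$. Up to gauge, the notion therefore depends only on $\omega|_U$. For a solution $u$, write $v(y)=\|u\|_{Q_y}$.

**Lemma 8.** Let $r\ge4$ be an integer, $s\in[r,r+1]$ and $E\in[0,1]$. Let $u$ be an $E$-solution in $\Lambda_{r+1}(x)$, and put $V=\max_{|y-x|=r-1}v(y)$.

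(i) If $\operatorname{dist}(E,\operatorname{spec}H_{\Lambda_s(x)})\ge\varepsilon$ with $0<\varepsilon\le1$, then $v(x)\le Cr\varepsilon^{-1}V$.

(ii) If $H_{\Lambda_s(x)}\ge E+2\mu^2$ with $0<\mu\le1$, then $v(x)\le Cr\mu^{-2}e^{-\mu r}V$.

*Proof.* Choose $\chi\in C_0^\infty(\Lambda_{r-1/2}(x))$ equal to 1 on $\Lambda_{r-3/2}(x)$, with first and second derivatives bounded independently of $r$. These derivatives are supported in the ring $Z$ of cells with $|y-x|=r-1$.

Let $w=(H_{\Lambda_s(x)}-E)^{-1}1_{Q_x}u$. Then $\chi w$ is an admissible test function, and

$$(H-E)(\chi w)=1_{Q_x}u-2i\nabla\chi\cdot Dw-(\Delta\chi)w.\tag{10}$$

Pairing with $u$ gives
$$v(x)^2\le CrV\big(\|w\|_Z+\|Dw\|_Z\big).$$
In case (i), $\|w\|+\|Dw\|\le Cv(x)/\varepsilon$, and the claim follows.

In case (ii), put $F=\mu\operatorname{dist}(\cdot,Q_x)$, with Euclidean distance. Testing the equation for $w$ against $e^{2F}w$ gives Agmon's identity:

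$$\|D(e^Fw)\|^2-E\|e^Fw\|^2-\big\||\nabla F|e^Fw\big\|^2=\operatorname{Re}\langle e^{2F}w,1_{Q_x}u\rangle\le\|e^Fw\|\,v(x).$$

The left side is at least $\mu^2\|e^Fw\|^2$. Hence $\|e^Fw\|\le\mu^{-2}v(x)$, and the identity then gives $\|e^FDw\|\le C\mu^{-2}v(x)$. Since $F\ge\mu(r-2)$ on $Z$, this proves (ii). ∎

### Scales

For a large integer $L_0$, define

$$E_0=L_0^{-1},\qquad q_0=e^{-\sqrt{L_0}/2},\qquad Y_k=2^{k+9},\qquad L_{k+1}=Y_kL_k,\qquad q_{k+1}=q_k^{Y_k-100}.$$

Since $\prod_k(1-100/Y_k)\ge\frac12$, we have, with $m_*=\frac14L_0^{-1/2}$,

$$q_k\le e^{-m_*L_k}\le e^{-2^k\sqrt{L_0}/4},\qquad\log L_{k+1}\le\log L_0+C(k+1)^2.\tag{11}$$

In particular, $\sup_kL_k\sqrt{q_k}\to0$ as $L_0\to\infty$.

Call $x\in\mathbb Z^2$ **$(k,E)$-good** if every $E$-solution in $\Lambda_{L_k+1}(x)$ satisfies

$$v(x)\le q_k\max_{|y-x|\le L_k}v(y).\tag{12}$$

Otherwise call it $(k,E)$-bad. This property depends only on the cells $Q_y$ with $|y-x|\le L_k+1$. Set

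$$P_k=\sup_{|x-y|\ge3L_k}\mathbf P\big(\exists E\in[0,E_0]:\ x\text{ and }y\text{ are both }(k,E)\text{-bad}\big).$$

**Lemma 9.** Let $L_0$ be large and $E\in[0,E_0]$. Write $\ell=L_k$, $L=L_{k+1}$, $Y=Y_k$ and $q=q_k$. Let $\mathcal B$ be the set of $(k,E)$-bad points within distance $L$ of $x$. Suppose that:

(a) $\mathcal B$ contains no four points at mutual distances at least $3\ell$;

(b) no pair $(y,r)$ with $|y-x|\le L$ and $\ell\le r\le19\ell$ is $(E,\sqrt q)$-resonant.

Then $x$ is $(k+1,E)$-good.

*Proof.* By (a), $\mathcal B$ is covered by at most three open balls of radius $3\ell$. The distances from any fixed lattice point to the points of $\mathcal B$ therefore lie in three open intervals of length $6\ell$.

Let $u$ be an $E$-solution in $\Lambda_{L+1}(x)$. We may assume $v(x)>0$.

Consider $y\in\mathcal B$ with $|y-x|\le L-20\ell$. There is an integer $r\in[\ell,19\ell]$ such that every point at distance $r-1$ from $y$ is good. By (b), Lemma 8(i) applies at $y$ for some $s\in[r,r+1]$, with $\varepsilon=\sqrt q$. Then apply (12) at the points of the ring. This gives

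$$v(y)\le C\ell\sqrt q\max_{|z-y|\le20\ell}v(z)\le\tfrac12\max_{|z-y|\le20\ell}v(z).\tag{13}$$

Put $M_i=\max_{|y-x|\le i\ell}v(y)$ for $0\le i\le Y$. This sequence is positive and nondecreasing. For $0\le i\le Y-20$, choose a point $y$ attaining $M_i$.

* If $y$ is good, then $M_i\le qM_{i+1}$.
* If $y$ is bad, then $(i-20)\ell<|y-x|\le i\ell$. Otherwise (13) would give $M_i\le M_i/2$.

In the second case, $i\ell$ lies in one of three fixed open intervals of length $26\ell$. This occurs for at most 78 values of $i$. Hence $M_0\le q^{Y-100}M_Y$, which is (12) at scale $k+1$. ∎

**Proposition 10.** If $L_0$ is sufficiently large, then for all $k\ge0$,

$$P_k\le\exp\big(-(3/2)^kL_0^{1/4}\big).\tag{14}$$

*Proof.* The square $\Lambda=\Lambda_{L_0+1/2}(x)$ is made of cells. By (1) and Corollary 2(a),

$$\mathbf P(\inf\operatorname{spec}H_\Lambda\le3/L_0)\le(2L_0+1)^2N(3/L_0)\le e^{-cL_0}.$$

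Outside this event, Lemma 8(ii) applies for every $E\in[0,E_0]$, with $r=L_0$ and $\mu=L_0^{-1/2}$. Its factor $CL_0^2e^{-\sqrt{L_0}}$ is at most $q_0$. Thus $x$ is $(0,E)$-good for all these $E$, and (14) holds for $k=0$.

Now let $|x-x'|\ge3L_{k+1}$, and suppose both points are $(k+1,E)$-bad. By Lemma 9, either (a) fails at one of them, or (b) fails at both.

Four bad points as in (a) form two pairs that depend on disjoint sets of cells. The probability that the first alternative occurs for some $E$ is therefore at most $2(2L_{k+1}+1)^8P_k^2$.

In the second alternative, there are at most $CL_{k+1}^6$ choices of the two resonant pairs. Their centers are at distance at least $L_{k+1}>38L_k+2$, so Lemma 7 applies. Altogether, for large $L_0$,

$$P_{k+1}\le L_{k+1}^{b+12}\big(P_k^2+q_k^{\beta/2}\big).$$

Put $A_k=(3/2)^kL_0^{1/4}$. By (11), we can choose $L_0$ so large that, for every $k$,
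$$q_k^{\beta/2}\le e^{-2A_k},\qquad 2L_{k+1}^{b+12}\le e^{A_k/2}.$$
Then $P_k\le e^{-A_k}$ implies $P_{k+1}\le e^{-3A_k/2}=e^{-A_{k+1}}$. ∎

## 7. Proof of Theorem 3

Fix $L_0$ as in Proposition 10, and let $I=[0,E_0]$.

**Generalized eigenfunctions.** We recall the standard Berezanskii construction, to check that it gives solutions in our sense. Let $T$ be multiplication by $1+x_1^2+x_2^2$. By (4),
$$\nu(J)=\operatorname{tr}\big(T^{-1}1_J(H)T^{-1}\big)$$
is a finite measure on $I$. It has the same null sets as the spectral resolution of $H$ there. The Radon–Nikodym theorem gives positive operators $G(E)$ of trace one such that
$$T^{-1}1_J(H)T^{-1}=\int_JG(E)\,d\nu(E).$$

For compactly supported $\varphi\in\operatorname{dom}H$, the spectral theorem gives
$$\int_JG(E)T(H-E)\varphi\,d\nu(E)=0$$
for every Borel set $J\subset I$. The test functions in each square are separable in the graph norm. Hence, for $\nu$-almost every $E$, the integrand vanishes for all such $\varphi$ at once.

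For such an $E$, choose $g$ with $G(E)g\ne0$. Then $u=TG(E)g$ is nonzero, is an $E$-solution in every square, and satisfies $v(y)\le C(1+|y|)^2$.

**Proof of (i).** By (11) and (14), $\sum_kL_{k+1}^2P_k<\infty$. The Borel–Cantelli lemma therefore gives the following, almost surely. For each $x$ and all sufficiently large $k$, there is no $E\in I$ at which both $x$ and a point of the annulus
$$3L_k\le|y-x|\le9L_{k+1}$$
are $(k,E)$-bad.

Let $E\in I$, and let $u\ne0$ be an $E$-solution in every square with $v(y)\le C(1+|y|)^2$. Choose $x$ with $v(x)>0$. Since $q_kL_k^2\to0$, the point $x$ is $(k,E)$-bad for all large $k$. Every point of the annulus is then good.

Suppose $d=|y-x|\in[6L_k,6L_{k+1}]$. Starting at $y$, we can iterate (12) a total of $\lfloor d/(2L_k)\rfloor\ge d/(3L_k)$ times without leaving the annulus. By (11),
$$v(y)\le C_u(1+d)^2e^{-m_*d/3}.$$
These ranges of $d$ cover all large distances. So $u$ decays exponentially with rate $m=m_*/4$, and in particular $u\in L^2$.

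The commutator formula used in (10), applied with cutoffs tending to 1, shows that the compactly supported elements of $\operatorname{dom}H$ form a core. Hence $Hu=Eu$.

Thus $\nu$-almost every $E\in I$ is an eigenvalue. There are only countably many eigenvalues, so the spectrum in $I$ is pure point. The decay argument applies in particular to every $L^2$ eigenfunction with eigenvalue in $I$.

**Proof of (ii).** We pass from the two-box estimate to dynamics as in Germinet and Klein [GK]. Let $(u_i)$ be an orthonormal eigenbasis of the range of $1_I(H)$, and put $v_i(y)=\|u_i\|_{Q_y}$. By (4), $\sum_iv_i(y)^2\le1$. Therefore

$$\sup_t\big\|1_{Q_x}e^{-itH}1_I(H)1_{Q_y}\big\|\le\sum_iv_i(x)v_i(y)\le1.$$

Suppose $3L_k\le|x-y|<3L_{k+1}$. Outside an event of probability at most $P_k$, at each eigenvalue in $I$ one of the points $x,y$ is good at scale $k$. By (12) and Cauchy–Schwarz, we then have

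$$\sum_iv_i(x)v_i(y)\le q_k\sum_i\max_{|x'-x|\le L_k}v_i(x')\max_{|y'-y|\le L_k}v_i(y')\le q_k(2L_k+1)^2.$$

The expectation in (ii) is thus at most $P_k+q_k(2L_k+1)^2$. By (11) and (14), this is at most $C_pL_{k+1}^{-p}$ for every $p$. Distances below $3L_0$ are absorbed into the constant. ∎
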